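\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Serre curves relative to obstructions of prime power level}
\author{Claude}
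\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayle and Rakvi characterized the elliptic curves over $\Q$ whose adelic Galois image is maximal relative to an obstruction modulo $2$. We give an unconditional characterization for every obstruction modulo every prime power. For reducible obstructions at any prime other than $3$, the $\ell$-adic images alone decide the question. The proof rests on a classification of non-abelian entanglements, which also applies to obstructions of composite level.
\end{abstract}
\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve with discriminant $\Delta$ and invariant $j$. The Galois action on its torsion points gives a representation
\[ \rho_E\colon \Gal(\overline\Q/\Q)\longrightarrow \GL_2(\Zhat). \]
Write $G_E$ for its image, and $G_E(\ell^\infty)$ and $G_E(n)$ for the images of the $\ell$-adic and mod $n$ representations $\rho_{E,\ell^\infty}$ and $\rho_{E,n}$. Serre \cite{Se} showed that, in the absence of complex multiplication (CM), the index of $G_E$ is finite and at least $2$. The curves of index $2$ are called Serre curves, and Jones \cite{J1} proved that they have density one.

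Jones \cite{J2} also introduced a relative notion. Let $G\subseteq\GL_2(\Z/n\Z)$ have preimage $\widehat G$ in $\GL_2(\Zhat)$, and let $X'$ denote the closed commutator subgroup of a profinite group $X$. Then $E$ is a \emph{$G$-Serre curve} if, in a suitable basis, $G_E(n)\subseteq G$ and $G_E'=\widehat G'$. For each of the three proper subgroups $G$ of $\GL_2(\Z/2\Z)$, Mayle and Rakvi \cite[Theorem 1.1]{MR} proved that $E$ is a $G$-Serre curve exactly when $G_E(2^\infty)$ lies in an explicit list and $\rho_{E,\ell^\infty}$ is surjective for all odd $\ell$.

Brau and Jones \cite{BJ} had shown that no such $\ell$-adic test exists for ordinary Serre curves. The cause is a \emph{non-abelian entanglement}, meaning a pair of coprime integers $m_1,m_2$ for which $\Q(E[m_1])\cap\Q(E[m_2])$ is not abelian over $\Q$. They asked for a classification of these. Jones and McMurdy \cite{JM} found those that come from modular curves of genus zero, and characterized the $G$-Serre curves for one group of level $6$. Over $\Q$ their families are
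\begin{align*}
j_6(t)&=2^{10}3^3t^3(1-4t^3),\\
j_{10}(t)&=s^3(s^2+5s+40),\qquad s=\frac{3t^6+12t^5+80t^4+50t^3-20t^2-8t+8}{(t-1)^2(t^2+3t+1)^2},\\
j_{18}(t)&=-3^3t^3(t^3-2)(3t^3-4)^3(3t^3-2)^3/(t^3-1)^2.
\end{align*}
Zywina \cite{Z2} has given an algorithm that computes $G_E$ for any one curve. His description of all the groups $G_E$, refined in \cite{DHNS}, is conditional on conjectures about rational points of modular curves. For curves with a rational isogeny, the possible adelic indices are studied in \cite{FGMR}, and models with maximal $2$-adic image are given in \cite{He}.

In this paper we treat every group $G$ of prime power level. Call an odd prime $\ell$ \emph{dihedral} for $E$ if $G_E(\ell)$ is irreducible and normalizes a Cartan subgroup. The projective mod $\ell$ representation then cuts out a dihedral extension of $\Q$ of some degree $2m_\ell\ge4$. If $2\mid m_\ell$, let $B_\ell$ be its biquadratic subfield. If $3\mid m_\ell$, let $F_\ell$ be its subfield with Galois group $S_3$. Put
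\[ \cJ=j_6(\Q)\cup j_{10}(\Q)\cup j_{18}(\Q)\cup\{-2^93^3\}. \]
For $G\subseteq\GL_2(\Z/p^k\Z)$, let $\cS_G$ be the set of closed subgroups of the preimage of $G$ in $\GL_2(\Z_p)$ that have the same commutator subgroup as this preimage.

\begin{theorem}\label{T:main}
Let $p$ be any prime, let $k\ge1$, and let $G\subseteq\GL_2(\Z/p^k\Z)$ be any subgroup. An elliptic curve $E/\Q$ is a $G$-Serre curve if and only if the following conditions hold.
\begin{enumerate}
\item Up to conjugacy $G_E(p^\infty)\in\cS_G$, the representation $\rho_{E,\ell^\infty}$ is surjective for every odd $\ell\ne p$, and $\rho_{E,4}$ is surjective if $p\ne2$.
\item If $\rho_{E,2}$ is surjective, then $j\notin\cJ$.
\item If $p\ge5$ is dihedral, then $B_p\ne\Q(i,\sqrt\Delta)$ and $F_p\not\subseteq\Q(E[6])$, whenever these fields are defined.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:red}
Suppose that $p=2$ and $G$ does not surject onto $\GL_2(\Z/2\Z)$, or that $p\ge5$ and $G$ is reducible modulo $p$. Then $E$ is a $G$-Serre curve if and only if condition \textup{(1)} holds.
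\end{corollary}

The case $p^k=2$ is the theorem of Mayle and Rakvi, whose lists enumerate the members of $\cS_G$ that occur over $\Q$. Our second theorem concerns arbitrary levels. It answers the question of Brau and Jones for a large class of curves, with no restriction on the genus.

\begin{theorem}\label{T:all}
Let $E/\Q$ be a non-CM elliptic curve. Assume that at each dihedral prime $\ell\ge5$ some quadratic twist of $E$ has good reduction, and that $E(\Q)[2]=0$ if $3$ is dihedral. Then $E$ has a non-abelian entanglement if and only if $\rho_{E,2}$ is surjective and $j\in\cJ$.

Consequently, let $n$ be arbitrary and let $G_E(n)\subseteq G\subseteq\GL_2(\Z/n\Z)$. If $G_E(\ell^\infty)'=\widehat G(\ell^\infty)'$ for all $\ell$ and condition \textup{(2)} holds, then $E$ is a $G$-Serre curve. The converse holds whenever $\widehat G$ is the product of its $\ell$-adic projections $\widehat G(\ell^\infty)$.
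\end{theorem}

Proposition \ref{P:crit} is a less explicit criterion that holds for every non-CM curve, and Example \ref{Ex:2} shows that the hypothesis at $3$ is needed. We do not determine whether condition (3) follows from (1) and (2). It does when a quadratic twist of $E$ has good reduction at $p$, and conjecturally no prime $p\ge13$ is dihedral for a non-CM curve.

Section \ref{S:char} reduces the problem to relations among $S_3$-extensions and among biquadratic fields. Section \ref{S:ent} solves the resulting Diophantine problems. Section \ref{S:proofs} proves the results above and computes the adelic index, and Section \ref{S:ex} gives two examples. No new machine computation is used.

\section{Characterization of non-abelian entanglements}\label{S:char}

Both sides of Theorem \ref{T:main} fail for CM curves, so from now on $E$ has no CM. Put $\Gamma=\Gal(\overline\Q/\Q)$, $H=G_E$, $H_\ell=G_E(\ell^\infty)$ and $H(m)=G_E(m)$. All homomorphisms are continuous. We identify classes in $\Q^\times/\Q^{\times2}$ with quadratic characters of $\Gamma$. We write $x\approx y$ if $x/y$ is a rational square, and $x\sim y$ if it is a rational cube. Let $\zeta$ be a primitive cube root of unity and $K=\Q(\zeta)$.

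We use the following standard facts. The determinant of $H$ is surjective, and $H\cap\SL_2(\Zhat)=H'$ by the Kronecker--Weber theorem. We have $\Delta\approx j-1728$ and $\sqrt\Delta\in\Q(E[2])$. The field $\Q(i,\sqrt[4]\Delta)$ is cut out by a dihedral quotient of order $8$ of $\GL_2(\Z/4\Z)$. The field $K(\sqrt[3]j)$ is cut out by the quotient $S_3$ of $\mathrm{PGL}_2(\F_3)$, and the same holds over any base field of characteristic zero. We also need the known results on mod $\ell$ images; see \cite{Se,Ma,BPR,BDMTV} and the account in \cite{Z1}.

\begin{theorem}\label{T:known}
Let $\ell$ be an odd prime such that $H(\ell)$ is irreducible and proper. Then either $\ell$ is dihedral, or $H(\ell)$ has projective image $S_4$. In the first case the Cartan subgroup is nonsplit if $\ell\ge11$ and $\ell\ne13$. In the second case, which we call exceptional, either $\ell=5$, or $\ell=13$ and $\ord_{13}(j)=4$.
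\end{theorem}

Suppose that $\ell$ is dihedral with Cartan subgroup $C$, and let $c\mapsto\bar c$ be the conjugation of $C$. The map $c\mapsto c/\bar c$ identifies the projective image of $H(\ell)\cap C$ with $H(\ell)'$, which is therefore cyclic of order $m_\ell$. If $\ell$ is exceptional, then $H(\ell)'\cong\SL_2(\F_3)$.

\subsection{Reduction to linear relations}
For a prime $r$, regard $\Hom(H_\ell',\F_r)$ as a subspace of $\Hom(\Gamma',\F_r)$. An \emph{$r$-relation} is a family of elements $\phi_\ell\in\Hom(H'_\ell,\F_r)$, almost all zero but not all zero, with $\sum_\ell\phi_\ell=0$. It has at least two nonzero terms. As in \cite{BJ,J2,MR}, we start from Goursat's lemma.

\begin{lemma}\label{L:goursat}
The following are equivalent: \textup{(a)} $E$ has a non-abelian entanglement; \textup{(b)} $H'\ne\prod_\ell H'_\ell$; \textup{(c)} there is an $r$-relation for some prime $r$.
\end{lemma}
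\begin{proof}
If (b) fails, the fields $\Q^{\rm ab}(E[\ell^\infty])$ are linearly disjoint over $\Q^{\rm ab}$, so (a) fails. If (a) fails, each $g\in H_\ell'$ is trivial on the intersection of $\Q(E[\ell^\infty])$ with the prime-to-$\ell$ torsion field. Then $(g,1)\in H\cap\SL_2(\Zhat)=H'$, so (b) fails.

Clearly (c) implies (b). Given (b), choose a minimal finite set $T$ such that $H'\to\prod_{q\in T}H'_q$ is not onto, and let $\ell\in T$. By Goursat's lemma, $H'_\ell$ and $\prod_{q\in T\setminus\{\ell\}}H'_q$ have a common finite simple quotient. By Theorem \ref{T:known}, the only possible non-abelian simple quotient of $H_q'$ is $\PSL_2(\F_q)$. Hence the common quotient has prime order $r$, and it gives an $r$-relation.
\end{proof}

Quadratic twisting does not change $\rho_E|_{\Gamma'}$, so it does not affect these conditions. For $\ell\ne r$ we have $\Hom(H_\ell',\F_r)=\Hom(H(\ell)',\F_r)$. By Theorem \ref{T:known} this space is zero except in the following cases, where it is a line:
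\begin{equation}\label{E:list}
\begin{array}{ll}
\ell\text{ dihedral and }r\mid m_\ell, &\text{with $\Gamma$ acting by $-1$ exactly off $C$;}\\
\ell=2,\ r=3\text{ and }\rho_{E,2}\text{ surjective}, &\text{with $\Gamma$ acting by the character $\Delta$;}\\
\ell\text{ exceptional and }r=3, &\text{with $\Gamma$ acting by the character $\ell$.}
\end{array}
\end{equation}

\begin{lemma}\label{L:ram}
Let $(\phi_q)$ be an $r$-relation and let $\ell\ge5$ be dihedral, with $\ell\neq r$. If $r\ge5$, or if a quadratic twist of $E$ has good reduction at $\ell$, then $\phi_\ell=0$. In particular, there is no $r$-relation with $r\ge5$.
\end{lemma}
\begin{proof}
Suppose $\phi_\ell\ne0$, so that $r\mid m_\ell$. After a twist, $E$ is semistable over an extension of $\Q_\ell^{\rm ur}$ of degree $e\in\{1,3,4\}$. Let $I$ be the absolute Galois group of that extension. As $\ell\nmid\#H(\ell)$, it acts tamely on $E[\ell]$. By \cite[\S\S1.9--1.12]{Se}, its projective image is cyclic of order $(\ell-1)/\gcd(e,\ell-1)$ in the multiplicative and ordinary cases, and $(\ell+1)/\gcd(e,\ell+1)$ in the supersingular case. Here the Newton polygon of $[\ell]$ in the supersingular case has a single slope: a break would give torsion points of valuation $\mu/(\ell^2-\ell)$ for an integer $0<\mu<e$, contrary to tameness.

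If $r\ge5$, then $\ell\ge11$ and $C$ is nonsplit, by Theorem \ref{T:known} and because $r\nmid13-1$. All projective orders then divide $\ell+1$, so the reduction is supersingular. Under the other hypothesis we may take $e=1$ and good reduction, and the order is $\ell\pm1\geq4$. In both cases some $\tau\in I$ maps to an element $c\in C$ that generates a subgroup of $C/\F_\ell^\times$ of index prime to $r$. Moreover $\tau$ acts trivially on $E[q^\infty]$ for all $q\ne\ell$.

Choose $\sigma\in\Gamma$ with image outside $C$. The commutator $[\tau,\sigma]$ is killed by $\phi_q$ for every $q\ne\ell$, hence also by $\phi_\ell$. But its image $c/\bar c$ generates a subgroup of $H(\ell)'$ of index prime to $r$, a contradiction. The last assertion follows from \eqref{E:list}.
\end{proof}

\subsection{The group-theoretic characterization}
We first interpret $3$-relations. Let $d$ be a nontrivial quadratic character. The lines in $H^1(\Gamma,\F_3(d))$ correspond to the $S_3$-extensions of $\Q$ containing $\sqrt d$. Let $\cC_\ell(d)$ be the subspace whose lines correspond to the extensions inside $\Q(E[\ell^\infty])$. An abelian group acting on $\F_3$ by a nontrivial character has no cohomology. So, by inflation and restriction, $H^1(\Gamma,\F_3(d))$ is the $d$-eigenspace of $\Hom(\Gamma',\F_3)$, and $\cC_\ell(d)$ is that of $\Hom(H'_\ell,\F_3)$.

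For $2$-relations we use the commutator pairing, as in Anderson's work \cite{An}. A $\Gamma$-invariant $\phi\in\Hom(\Gamma',\F_2)$ defines an alternating bilinear form $(\sigma,\tau)\mapsto\phi([\sigma,\tau])$ on $\Gamma$, and this form determines $\phi$. Let $\Omega$ be the space of forms of the invariant elements of $\Hom(H_2',\F_2)$. For a biquadratic field $B$, let $\omega(B)$ be the inflation of the unique nonzero alternating form on $\Gal(B/\Q)$. It determines $B$. If $\ell$ is dihedral and $m_\ell$ is even, the nonzero element of $\Hom(H'_\ell,\F_2)$ has form $\omega(B_\ell)$, since commutators depend only on projective images.

\begin{proposition}\label{P:crit}
A non-CM curve $E/\Q$ has a non-abelian entanglement if and only if one of the following holds.
\begin{itemize}
\item[(C)] For some $d\ne1$, the sum $\sum_\ell\cC_\ell(d)$ is not direct.
\item[(Q)] For some nonempty set $T$ of dihedral primes with $m_\ell$ even, $\sum_{\ell\in T}\omega(B_\ell)\in\Omega$.
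\end{itemize}
\end{proposition}
\begin{proof}
By Lemmas \ref{L:goursat} and \ref{L:ram}, only $r=2,3$ need be considered. The $3$-relations, together with $0$, form a $\Gamma$-module that embeds in $\bigoplus_{\ell\ne3}\Hom(H'_\ell,\F_3)$. By \eqref{E:list} it is a sum of nontrivial quadratic characters, so it is nonzero exactly when (C) holds. In a $2$-relation the terms at odd primes are invariant by \eqref{E:list}, hence so is $\phi_2$. Passing to forms gives (Q), and conversely.
\end{proof}

\begin{lemma}\label{L:two}
\textup{(a)} If $\rho_{E,2}$ is surjective, every nonzero element of $\Omega$ is $\omega(B)$ for a field $B$ containing $\sqrt\Delta$ and one of $\sqrt{-1},\sqrt{2},\sqrt{-2}$.

\textup{(b)} We have $H_2'=\GL_2(\Z_2)'$ if and only if $\rho_{E,4}$ is surjective. In that case $\Omega=\{0,\omega(\Q(i,\sqrt\Delta))\}$.
\end{lemma}
\begin{proof}
(a) Let $\sigma\in H_2$ have order $3$, and let $N$ be the normalizer of $\langle\sigma\rangle$ in $H_2$. By the Frattini argument, $N$ surjects onto every $2$-group quotient of $H_2$. The kernel $A$ of the character $\Delta$ on $N$ centralizes $\sigma$, so it lies in the abelian group $\Z_2[\sigma]^\times$. Thus a nonzero $\omega\in\Omega$ vanishes on $\ker\Delta\times\ker\Delta$. It follows that $\omega=\omega(\Q(\sqrt\Delta,\sqrt u))$, where $u=\omega(\cdot,w)$ for $w\in N\setminus A$. The character $u$ is trivial on scalars.

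If $\Delta\approx-1,2$ or $-2$, we are done. Otherwise $\pm1,\pm2$ give four distinct characters of $A$ that are trivial on scalars. Since $\Z_2[\sigma]^\times/\Z_2^\times\cong\Z/6\Z\times\Z_2$, there are no others of order at most $2$. So $u$ or $u\Delta$ is one of $-1,2,-2$.

(b) The group $S=\GL_2(\Z_2)'$ is the subgroup of index $2$ and level $2$ in $\SL_2(\Z_2)$. If $\rho_{E,4}$ is surjective, then $H_2'$ and $S$ agree modulo $4$. So $H'_2$ contains lifts of $1+2X \bmod 4$ for $X=e_{12},e_{21},e_{12}+e_{21}$. Their squares generate the kernel of $\SL_2(\Z/8\Z)\to\SL_2(\Z/4\Z)$, and repeated squaring gives $H_2'=S$.

Conversely, if $H_2'=S$, then $H(4)$ has non-abelian, hence full, image in the dihedral quotient of order $8$. That quotient has the same abelianization as $\GL_2(\Z/4\Z)$, so $H(4)$ is everything. Finally, $S$ is topologically generated by $-1$ and two elements of order $3$. Hence $\#\Omega\le2$, and $\Q(i,\sqrt[4]\Delta)$ supplies the nonzero form.
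\end{proof}

\section{Explicit descriptions of entanglements}\label{S:ent}

We now determine when (C) or (Q) holds without involving a dihedral prime $\ell\ge5$. We use two groups of known Diophantine facts.

\smallskip
\noindent\textbf{(D1)} For $D\in\{1,2,3,4\}$, the equation $x^3+y^3=Dz^3$ has no rational solution with $xyz\ne0$, apart from $x=y=z$ when $D=2$. This goes back to Euler and Legendre; see \cite{Sel}.

\smallskip
\noindent\textbf{(D2)} The following curves have rank $0$, and their affine rational points are as listed \cite{Cr}.
\[
\begin{array}{l|l}
y^2=x^3+1 & x\in\{-1,0,2\}\\
y^2=x^3+D,\quad D\in\{-1,-8,27,-27,216\} & y=0\\
y^2=x^3+D,\quad D\in\{13,-16\} & \text{none}\\
y^2=x^3+81x+486,\quad y^2=x^3-81x-243 & \text{none}\\
y^2-9xy-18y=x^3-324,\quad y^2-9xy-36y=x^3+162 & \text{none}\\
y^2=x(x^2-66x+1125) & x\in\{0,25,45\}
\end{array}
\]
The last three rows have conductors $324$, $162$ and $180$.

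\subsection{Quadratic relations}

\begin{proposition}\label{P:quad}
Suppose that $3$ is dihedral, $E(\Q)[2]=0$ and $\omega(B_3)\in\Omega$. Then $\rho_{E,2}$ is surjective and $j=-2^93^3$.
\end{proposition}
\begin{proof}
As $H(3)$ is a $2$-group, $j=t^3$ with $t\in\Q\setminus\{0,12\}$. If $\Delta\approx d$, then $x=dt/4$ gives a point on $y^2=x^3-27d^3$ with $y\ne0$. By (D2), $d\notin\{1,-1,3,-2,6\}$, and $d=-3$ forces $t=-24$. In particular $\rho_{E,2}$ is surjective.

By Lemma \ref{L:two}(a), $B_3$ contains $\sqrt\Delta$ and equals $K(\sqrt u)$ for some $u\in\{-1,2,-2\}$. Also $B_3$ lies in a dihedral extension of degree $8$, namely the projective $3$-division field if $m_3=4$, and $\Q(E[3])$ if $m_3=2$. The field $K(\sqrt2)$ lies in no such extension, because none of the quaternion algebras $(2,-3)$, $(2,-6)$, $(-3,-6)$ is split. So $\Delta\approx-1,3,-2,6$ or $-3$, and therefore $t=-24$.
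\end{proof}

\subsection{Cubic relations with $E[3]$ irreducible}\label{S:irr}
For $M\in\Q^\times$, Kummer theory identifies $H^1(\Gamma,\F_3(-3M))$ with the group of units of $\Q[X]/(X^2-M)$ of cube norm, modulo cubes. By Cardano's formula, an element $\alpha$ of norm $n^3$ corresponds to the cubic $X^3-3nX-\tr\alpha$.

In particular, suppose $\Delta\approx-3$. Then $1-j/1728=(1-2x)^2$ for some $x\in\Q$, and Cardano's formula for a short Weierstrass model gives
\begin{equation}\label{E:cardano}
j=6912\,x(1-x),\qquad \Q(E[2])=K\bigl(\sqrt[3]{x/(1-x)}\bigr).
\end{equation}
This field equals $K(\sqrt[3]j)$ if and only if $x\sim4$ or $1-x\sim4$, that is, if and only if $j\in j_6(\Q)$.

Filter $H_3$ by its congruence subgroups $H_3\cap(1+3^iM_2(\Z_3))$, with graded pieces $\g_i\subseteq M_2(\F_3)$ for $i\ge1$, and put $\g_0=0$. Cubing shows that $\g_{i-1}\subseteq\g_i$. A nonzero equivariant homomorphism from the first congruence subgroup to $\F_3(d)$ is nontrivial on a last congruence subgroup, say the $i$th, and it induces a nonzero equivariant functional on $\g_i/\g_{i-1}$. So the space of these homomorphisms has dimension at most the multiplicity of $\F_3(d)$ in the $H(3)$-module $M_2(\F_3)$. If $\rho_{E,3}$ is surjective, this multiplicity is zero for $d\ne1$, which proves the following.

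\begin{lemma}\label{L:surj}
If $\rho_{E,3}$ is surjective, then $K(\sqrt[3]j)$ is the only $S_3$-extension of $\Q$ in $\Q(E[3^\infty])$.
\end{lemma}

\begin{proposition}\label{P:dih}
Suppose that $3$ is dihedral. Then $\cC_3(5)=0$. If $\rho_{E,2}$ is surjective, then $\Q(E[2])\not\subseteq\Q(E[3^\infty])$.
\end{proposition}
\begin{proof}
The group $H(3)$ has order prime to $3$, and $M_2(\F_3)$ is a multiplicity-free module for it. So if $\cC_3(d)\ne0$, then $\cC_3(d)$ is a line, and $H(3)$ acts by $d$ on a nonzero matrix $\theta$ of trace zero. By irreducibility $\theta$ is not nilpotent. Thus $C=\F_3[\theta]^\times$ is a Cartan subgroup, and $H(3)$ lies in its normalizer $N$. The modular curve $X_N$ has a coordinate $z$ with $j=t^3$, where $t$ is as follows \cite{Z1}. The table also defines three constants, and we put $M=(z+\beta)^2-12\eta$.
\[
\begin{array}{l|c|c|c}
C & t & (\kappa,\beta,\eta) & j-1728\\ \hline
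\text{nonsplit} & 12-3z & (2,-6,-1) & -27zM\\
\text{split} & -3(z+3)(z-1)/z & (1,3,1) & -27(z^2+3)^2M/z^3
\end{array}
\]

The preimage of $N$ modulo $9$ is $M_2(\F_3)\rtimes N$, and $A\mapsto\tr(A\theta)$ induces a surjection from it onto $S_3$. This gives a class $c_9\in\cC_3(d)$, whose cubic algebra is a fiber of a degree $3$ cover $Y\to X_N$. We find this cover from its ramification.

The curve $X_N$ has no elliptic points of order $3$. The monodromy is a transposition exactly at the two branch points of the genus zero cover $X_C\to X_N$. These form a Galois-stable pair of simple zeros of $j-1728$, so they are the roots of $M$. At a cusp the monodromy is $1+3A$ with $A$ nilpotent, and $\tr(A\theta)\ne0$ exactly when $\ker A$ is not an eigenline of $\theta$. So exactly one cusp ramifies, and it ramifies totally. Using $z\mapsto-3/z$ in the split case, we may assume it is $z=\infty$. Hence $Y$ has genus zero and $z$ is a cubic polynomial on $Y$ whose critical values are the roots of $M$. After a rational affine change of variable, $Y$ is therefore
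\begin{equation}\label{E:c9}
X^3-9\eta X=3(z+\beta).
\end{equation}
Taking discriminants gives $d\approx-3M$. In the nonsplit case this is negative. In the split case $M$ is a norm from $\Q(\sqrt3)$, in which $5$ is inert. So $d\not\approx5$.

Now suppose that $\Q(E[2])$ is an $S_3$-extension inside $\Q(E[3^\infty])$, with class $c_2$. Then we may take $d\approx\Delta$, so $z=s^2$ with $s\in\Q^\times$, and $c_9\in\{0,\pm c_2\}$. Put $A=s^2+\beta+\sqrt M$, so that $c_9$ is represented, up to sign, by $\frac32A$. If $X^3-tX+16=0$, then $h=X^3$ satisfies the equation $(h+16)^3=jh$ of $X_0(2)$. So $c_2$ is represented, up to sign, by $8+\sqrt{64-t^3/27}$. In the nonsplit case this element is $\delta=8+s\sqrt M$. In the split case it is $8+(s^4+3)\sqrt M/s^3$, which has the same class as $\delta=1-3s^2+s\sqrt M$, since
\[ \bigl(8s^3+(s^4+3)\sqrt M\bigr)\bigl(3s^2-1+s\sqrt M\bigr)=\bigl(s^3+s+\sqrt M\bigr)^3. \]
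Let $\gamma_\pm=\frac32(s^2\mp6s+3\kappa^2+\sqrt M)$. Its norm is $27(\kappa\mp s)^3$, which is nonzero because $j\ne0$. Expanding gives
\[ \gamma_+\gamma_-=\tfrac94(A-6\eta)^3/A,\qquad \gamma_+\overline{\gamma_-}=27\delta. \]
Thus $c_9$ and $c_2$ are, up to sign, the sum and the difference of the classes of $\gamma_+$ and $\gamma_-$. So one of $\frac32A,\gamma_+,\gamma_-$ is a cube. After changing the sign of $s$ if necessary, we get a rational solution of
\[ X^3-9\eta X=3(s^2+\beta)\qquad\text{or}\qquad X^3+9(s-\kappa)X=3(s^2-6s+3\kappa^2). \]
The substitutions $(x,y)=(3X,9s)$ and $(x,y)=(3X,9(s-\kappa))$, respectively, turn these into the curves of conductor $324$ and $162$ in (D2). They have no affine rational points.
\end{proof}

\subsection{Cubic relations with $E[3]$ reducible}

\begin{proposition}\label{P:borel}
Suppose that $H(3)$ is reducible, $\rho_{E,2}$ is surjective, and $\Q(E[2])\subseteq\Q(E[3^\infty])$. Then $j\in j_6(\Q)\cup j_{18}(\Q)$.
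\end{proposition}
\begin{proof}
Let $E\to E_1$ be a rational $3$-isogeny. For some $h\in\Q^\times$ we have
\[ j=J(h)\coloneqq\frac{(h+27)(h+3)^3}{h},\qquad j(E_1)=J(729/h)=\frac{(h+27)(h+243)^3}{h^3}, \]
and $j-1728=(h^2+18h-27)^2/h$.

\emph{A filtration.} Let $\mathcal O\subset M_2(\Z_3)$ be the ring preserving the Tate modules of both curves. It consists of the matrices that are upper triangular modulo $3$. Let $\mathfrak P$ be its radical and $U_i=1+\mathfrak P^i$. Then $U_{2i}$ is the group acting trivially on both $E[3^i]$ and $E_1[3^i]$. Each $U_i/U_{i+1}$ is a plane over $\F_3$. For even $i$ it is diagonal, with trivial action of $\mathcal O^\times$. For odd $i$ it is antidiagonal, and $\mathcal O^\times$ acts through the determinant modulo $3$.

Put $P_i=\Z_3^\times H_3\cap U_i$, and now let $\g_i=P_i/P_{i+1}$. Let $L\subseteq\Q(E[3^\infty])$ be the fixed field of the scalars. It contains every $S_3$-extension of $\Q$ in $\Q(E[3^\infty])$, and $\Gal(L/K)$ is $P_1$ modulo scalars. The \emph{depth} of a nonzero character $P_1\to\F_3$ is the largest $i$ for which it is nontrivial on $P_i$.

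The action on the $\g_i$ shows that $\cC_3(d)=0$ unless $d\approx-3$. Hence $\Delta\approx-3$ and $h=-27u^2$, where $u\notin\{0,\pm1,\pm3,\pm\frac13\}$ because $E$ has no CM. In \eqref{E:cardano} we may take
\begin{equation}\label{E:x}
x=\frac{(1-u)(1+3u)^3}{16u},\qquad 1-x=-\frac{(1+u)(1-3u)^3}{16u}.
\end{equation}
So $\Q(E[2])=K(\sqrt[3]c)$ with $c=(1-u)/(1+u)\not\sim1$.

A noncube of $K$ that becomes a cube in $L$ has a Kummer character on $P_1$. The depth is odd if the element is rational, and even if it has norm $1$. Let $\cP\subseteq\Q^\times/\Q^{\times3}$ consist of the classes that become cubes in $L$. The characters of $j$ and $j(E_1)$ are, up to sign, the two coordinates on $U_1/U_2$. So the classes of depth $1$, with the trivial class, form the group $\langle u,1-u^2\rangle$, which is dual to $\g_1$. Since $c\in\cP$, both $1-u$ and $1+u$ lie in $\cP$. We shall use the following bound:
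\begin{equation}\label{E:dim}
\text{if $\g_2$ contains a nonscalar element, then }\dim\cP\le2.
\end{equation}
Indeed, taking commutators with that element embeds $\g_{i-2}$ in $\g_i$ for odd $i\ge3$, and characters of depth $i$ kill the image. So $\dim\cP\le\dim\g_1+\sum_{i\ge3\text{ odd}}(\dim\g_i-\dim\g_{i-2})\le2$.

\emph{Case 1: $u$ is not a cube.} Write $u=a/b$ in lowest terms. By the first row of (D2), neither $1-u^2$ nor $(1-u^2)/u^2$ is a cube. Nor is $(1-u^2)/u$, since $a$, $b$ and $b^2-a^2$ would then be cubes, contrary to (D1). So $\dim\g_1=2$, and commutators give a nonscalar element of $\g_2$. By \eqref{E:dim}, $1-u\in\langle u,1-u^2\rangle$. After replacing $u$ by $-u$ if necessary, one of
\[ 1-u,\qquad (1-u)/u,\qquad u(1-u),\qquad c/u \]
is therefore a cube. In the first case $j=J(-27(1-t^3)^2)=j_{18}(t)$ for some $t\in\Q$. In the second, $x\sim4$ and $j\in j_6(\Q)$. In the last two, $a$ and $b$ are cubes and $b-a$ is a cube times a power of $2$, contrary to (D1).

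\emph{Case 2: $u=v^3$.} We show that this is impossible. Write $v=a/b$ in lowest terms. Let $w\in K$ be any cube root of $h/27$, and choose $\mu\in L$ with $\mu^3=1+w^3$. The element $h_2=9h/(\mu-1)^4$ satisfies
\[ h_2+27=\bigl(3(\mu+2)/(\mu-1)\bigr)^3,\qquad J(729/h_2)=J(729/h). \]
So $J(h_2)$ is the invariant of a curve $3$-isogenous to $E_1$, and hence is a nonzero cube in $L$. It follows that $h_2$ and $3(\mu-1)$ are cubes in $L$. Interchanging $E$ and $E_1$ replaces $(w,\mu)$ by $(1/w,\mu/w)$, so $3(\mu-w)/w$ is also a cube in $L$. The identity
\[ (1+w-\mu)^3=3(1+w)(\mu-1)(\mu-w) \]
now shows that $9w(1+w)$ is a cube in $L$. Its cube roots are fixed by $P_4$, since $P_4$ acts trivially on the $3$-torsion of every curve $3$-isogenous to $E$ or $E_1$. Taking $w=-v^2$ gives $9a^2b^2(b^2-a^2)\in\cP$. Taking the other two values of $w$ shows that $\xi/\bar\xi$ is a cube in $L$, where
\[ \xi=\zeta b^2-\zeta^2a^2=a^2+\zeta(a^2+b^2). \]
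We claim that
\begin{equation}\label{E:dep}
b^3-a^3,\quad b^3+a^3,\quad 9a^2b^2(b^2-a^2)\quad\text{are dependent modulo cubes.}
\end{equation}
All three lie in $\cP$. If $\xi/\bar\xi$ is not a cube in $K$, its character has even depth less than $4$, so depth $2$. It is trivial on scalars, so \eqref{E:dim} applies and gives \eqref{E:dep}.

Suppose instead that $\xi/\bar\xi$ is a cube in $K$. Then $\xi\in\Q^\times K^{\times3}$. No rational prime divides $\xi$, so $\xi=\gamma^3$ or $\sqrt{-3}\,\gamma^3$ with $\gamma\in\Z[\zeta]$ prime to $3$. The first is impossible, because $\xi\not\equiv\pm1\pmod3$. Taking norms gives $a^4+a^2b^2+b^4\sim3$. Hence $3\nmid ab$, and
\[ (a^2+2b^2)^3+(b^2-a^2)^3=9b^2(a^4+a^2b^2+b^4)\sim b^2. \]
By (D1), $b$ is not a cube, and by symmetry neither is $a$. Choose a prime $q$ with $3\nmid\ord_q(a)$. Then $\ord_q(j)=-6\ord_q(a)$ and $\ord_q(j(E_1))=-18\ord_q(a)$. By the theory of the Tate curve, inertia at $q$ gives a unipotent element $\tau\in H_3$ that is trivial on $E[3]$ and $E_1[9]$, but not on $E[9]$. A suitable prime $q'\mid b$ gives $\tau'$ with the roles of $E$ and $E_1$ reversed. Unipotent elements of $U_2$ lie in $U_3$, so $\tau,\tau'$ span $U_3/U_4$. Their powers then span $U_i/U_{i+1}$ for every odd $i\ge3$. As $c$ is a unit at $q$ and $q'$, its character kills $\tau$ and $\tau'$, so it has depth $1$. Thus $c\in\langle1-u^2\rangle$, and \eqref{E:dep} holds again.

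It remains to contradict \eqref{E:dep}. By (D1), neither of $b^3\pm a^3$ is a cube times a power of $2$, so the third number occurs in the dependence. Hence for some $i,k\in\{0,1,2\}$,
\[ 9a^2b^2(b-a)^{i+1}(b+a)^{k+1}(b^2+ab+a^2)^i(b^2-ab+a^2)^k\sim1. \]
The six polynomial factors are pairwise coprime, except that $b-a$ and $b+a$ may share a factor $2$, and $b\mp a$ and $b^2\pm ab+a^2$ may share a factor $3$.

If $3\nmid ab$, then $a$ and $b$ are cubes, and we may assume $3\mid b-a$. Applying (D1) to $b+a$ forces $k=2$. The valuation at $3$ gives $2+i+(i+1)\ord_3(b-a)\equiv0\pmod3$. So either $i=0$ and $b-a\sim3$, or $i=1$ and $b-a\sim1$. Both contradict (D1).

If $3\mid ab$, we may assume $3\mid a$, so that $a\sim9$ and $b\sim1$. If $i=k=0$, then $1-v^2$ is a cube, so $v=\pm3$ by (D2), contrary to $v\sim9$. Otherwise, after changing the sign of $a$ if necessary, $b^2+ab+a^2\sim1$. Then
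\[ (b+2a)^3+(a-b)^3=9a(b^2+ab+a^2)\sim3, \]
contrary to (D1).
\end{proof}

\subsection{The set $\cJ$}

\begin{proposition}\label{P:J}
\textup{(a)} Assume that $E(\Q)[2]=0$ if $3$ is dihedral. If \textup{(C)} or \textup{(Q)} holds through a relation involving no dihedral prime $\ell\ge5$, then $\rho_{E,2}$ is surjective and $j\in\cJ$.

\textup{(b)} If $\rho_{E,2}$ is surjective and $j\in\cJ$, then $E$ has a non-abelian entanglement.
\end{proposition}
\begin{proof}
(a) For (Q) this is Proposition \ref{P:quad}. Consider a relation as in (C), with character $d$. If it involves only $2$ and $3$, then $\Q(E[2])$ is an $S_3$-extension inside $\Q(E[3^\infty])$. Lemma \ref{L:surj} with \eqref{E:cardano}, and Propositions \ref{P:dih} and \ref{P:borel}, give $j\in j_6(\Q)\cup j_{18}(\Q)$.

Otherwise, by \eqref{E:list}, it involves exactly one exceptional prime $\ell\in\{5,13\}$, and $d\approx\ell$. Suppose it also involves $3$. As $d\not\approx-3$, the prime $3$ must be dihedral. Then $\ell\ne5$ by Proposition \ref{P:dih}, and $\ell\ne13$ by Theorem \ref{T:known} since $j$ is a cube. So the relation involves just $2$ and $\ell$, and $j-1728\approx\ell$. This excludes $\ell=13$, for which $\ord_{13}(j)>0$. Thus $H(10)$ lies in the fiber product over $S_3$ of $\GL_2(\F_2)$ and the maximal exceptional subgroup of $\GL_2(\F_5)$. This is the group $G_{10}$ of \cite[Theorem 1.7]{JM}, whose modular curve has $j$-map $j_{10}$. Since $j_{10}(\infty)=1728$, we get $j\in j_{10}(\Q)$.

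(b) If $j\in j_6(\Q)$, then $\Q(E[2])\subseteq\Q(E[3])$ by \eqref{E:cardano}. If $j\in j_{10}(\Q)$, then $\Q(E[2])\subseteq\Q(E[5])$ by the description of $G_{10}$. If $j=j_{18}(t)$, then \eqref{E:x} with $u=1-t^3$ gives $\Q(E[2])=K(\sqrt[3]{j(E_1)})\subseteq\Q(E[9])$. For $j=-2^93^3$, see Example \ref{Ex:1}.
\end{proof}

\section{Relative Serre curves}\label{S:proofs}

\subsection{Proofs of the theorems}
If $H\subseteq\widehat G$, then
\begin{equation}\label{E:chain}
H'\subseteq\widehat G'\subseteq\prod_\ell\widehat G(\ell^\infty)',
\end{equation}
and the second inclusion is an equality when $\widehat G$ is the product of its projections. For such $G$, Lemma \ref{L:goursat} shows that $E$ is a $G$-Serre curve exactly when $H_\ell'=\widehat G(\ell^\infty)'$ for all $\ell$ and $E$ has no non-abelian entanglement. For any $G$ these two conditions are sufficient.

\begin{proof}[Proof of Theorem \ref{T:all}]
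By Lemma \ref{L:ram}, no relation involves a dihedral prime $\ell\ge5$. The first assertion follows from Propositions \ref{P:crit} and \ref{P:J}, and the second from \eqref{E:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For odd $\ell$ we have $\GL_2(\Z_\ell)'=\SL_2(\Z_\ell)$. By this, the surjectivity of the determinant and Lemma \ref{L:two}(b), condition (1) says that $H\subseteq\widehat G$ and $H'_\ell=\widehat G(\ell^\infty)'$ for all $\ell$. Assume (1). We must show that $E$ has a non-abelian entanglement if and only if (2) or (3) fails.

If (2) fails, apply Proposition \ref{P:J}(b). If $B_p=\Q(i,\sqrt\Delta)$, then (Q) holds by Lemma \ref{L:two}(b). If $F_p\subseteq\Q(E[6])$, then $(p,6)$ is a non-abelian entanglement.

Conversely, take a relation as in (C) or (Q). Only $p$ can be dihedral, and in that case $\rho_{E,2}$ is surjective. So Proposition \ref{P:J}(a) shows that (2) fails, unless $p\ge5$ is dihedral and the relation involves $p$. In case (Q), Lemma \ref{L:two}(b) then gives $B_p=\Q(i,\sqrt\Delta)$. In case (C), the class of $F_p$ lies in $\cC_2(d)+\cC_3(d)$. By \eqref{E:list} and Lemma \ref{L:surj}, this gives $F_p\subseteq\Q(E[6])$.
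\end{proof}

\subsection{Reducible obstructions}

\begin{lemma}\label{L:isog}
A non-CM curve with $j\in j_6(\Q)$ has no rational isogeny of prime degree $p\ge5$.
\end{lemma}
\begin{proof}
The formula for $j_6$ shows that $\ord_3(j)\ne0$, and that
\begin{equation}\label{E:j6}
j-1728\approx-3,\qquad 3\mid\ord_q(j)\ \text{ whenever }\ord_q(j)<0.
\end{equation}
By \cite{Ma} (see \cite{Z1}), either $p\in\{5,7,13\}$, or $j$ is one of
\[ -11^2,\quad -11\cdot131^3,\quad -17^2101^3/2,\quad -17\cdot373^3/2^{17},\quad -7\cdot11^3,\quad -7\cdot137^32083^3. \]
These six are $3$-adic units. For the other primes we use the classical coordinate $h$ on $X_0(p)$.

For $p=5$ we have $j=(h^2+10h+5)^3/h$ and $j-1728\approx h(h^2+22h+125)$. So $x=-3h$ gives a point on the last curve in (D2), and $h\in\{-25/3,-15\}$. Then $\ord_3(j)\in\{-5,-1\}$, contrary to \eqref{E:j6}.

For $p=7$ we have $j=(h^2+13h+49)(h^2+5h+1)^3/h$ and $j-1728\approx h$. So $h=-3u^2$. In \eqref{E:cardano} we may take
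\[ x=(3u^2-9u+7)(3u^2+3u-1)^3/(144u), \]
and $u\mapsto-u$ exchanges $x$ and $1-x$. So we may assume $3u^2-9u+7\sim9u$. Comparing valuations gives $9u\sim1$ or $9u\sim7$. The substitution $u\mapsto7/(3u)$ preserves the relation and exchanges these two cases, so assume $9u\sim1$. Then $(u-1)^3-(u-2)^3=3u^2-9u+7$ is a cube. By (D1), $u\in\{1,2\}$, contrary to $9u\sim1$.

For $p=13$ we have
\[ j=(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3/h,\qquad j-1728\approx h\bigl((h+3)^2+4\bigr). \]
The $13$-isogeny preserves \eqref{E:j6} and replaces $h$ by $13/h$, so we may assume $\ord_{13}(h)\le0$. Then $h$ is a cube. The positive number $(h+3)^2+4$ has even valuation at $3$ and at each $q$ with $\ord_q(h)\ne0$. Hence $h\in-27\Q^{\times6}$ and $(h+3)^2+4$ is a square, so $h+3=m-1/m$ with $m\in\Q^\times$.

If $\ord_q(m)\ne0$, then $\ord_q(h)=-|\ord_q(m)|$. If $\ord_3(m)=0$, it follows that $\pm m$ is a sixth power. Then $m\equiv\pm1\pmod9$ and $\ord_3(h)=1$, which is false. So, replacing $m$ by $-1/m$ if necessary, $m\in-27\Q^{\times6}$ and $m^2-3m-1=hm=y^6$ for some $y\in\Q^\times$. The two numbers $2m-3\pm2y^3$ have product $13$. Let $e$ be one of them with $\ord_{13}(e)\le0$. Then
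\[ e^2-13=\pm4y^3e\sim4e,\qquad (e+3)^2+4=4me\sim4e. \]
The first relation gives $e\sim1$, $2$ or $4$. If $e\sim1$, the second gives $((e+3)/2)^2=x^3-1$, so $e=-3$ by (D2), which is not a cube. If $e\sim2$, the first gives $e^2=x^3+13$. If $e\sim4$, the second gives $(2e+6)^2=x^3-16$. Both are impossible by (D2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:red}]
Assume (1). Condition (3) is vacuous, and so is (2) when $p=2$. Let $p\ge5$. Since $\rho_{E,3}$ is surjective, $j\notin j_{18}(\Q)$ and $j$ is not a cube. The group $H(5)$ is reducible or equal to $\GL_2(\F_5)$, so it has no quotient $S_3$, and $j\notin j_{10}(\Q)$. Lemma \ref{L:isog} excludes $j_6(\Q)$. So (2) holds.
\end{proof}

\subsection{The adelic index}
At odd prime level, the condition at $p$ and the index take a simple form.

\begin{proposition}
Let $p$ be odd and let $G\subseteq\GL_2(\F_p)$ be non-abelian, with $H(p)\subseteq G$. Then $H_p\in\cS_G$ if and only if $H(p)'=G'$ and $H_p$ is the full preimage of $H(p)$. Every $G$-Serre curve satisfies
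\[ [\GL_2(\Zhat):G_E]=2\,[\SL_2(\F_p):G']. \]
For reducible $G$ this index is $2(p^2-1)$.
\end{proposition}
\begin{proof}
Consider the span of the matrices $gAg^{-1}-A$, for $g\in G$ and $A\in M_2(\F_p)$. Its orthogonal complement for the trace form is the centralizer of $G$, which is scalar. So the span consists of all matrices of trace zero. Taking commutators $[g,1+pA]$ and then $p$th powers, we see that $\widehat G(p^\infty)'$ is the preimage of $G'$ in $\SL_2(\Z_p)$. This gives the index formula, in which the factor $2$ comes from $\GL_2(\Z_2)'$. Applied to $H(p)$, it also gives the ``if'' direction.

Conversely, let $H_p\in\cS_G$. Then $H(p)'=G'$, and $H_p$ contains the kernel of $\SL_2(\Z_p)\to\SL_2(\F_p)$. If $p\mid\#H(p)$, then $H(p)$ is $\GL_2(\F_p)$ or a non-abelian reducible group. So $H(p)$ has no quotient of order $p$. Hence the determinant maps $H_p\cap(1+pM_2(\Z_p))$ onto $1+p\Z_p$, and $H_p$ contains $1+pM_2(\Z_p)$.
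\end{proof}

\section{Some examples}\label{S:ex}

\begin{example}\label{Ex:1}
The curve $y^2=x^3-6x+6$ has $j=-2^93^3$ and $\Delta=-12^3$. Its $3$-division polynomial is $3(x^4-12(x-1)^2)$, with roots including $-\sqrt3\pm\sqrt{3+2\sqrt3}$. Since $3+2\sqrt3=\sqrt{12}\,((1+\sqrt3)/2)^2$, we get $\sqrt[4]{12}\in\Q(E[3])$. The field $\Q(E[8])$ contains $\sqrt[4]\Delta$ and the eighth roots of unity, so it also contains $\sqrt[4]{12}$. Thus $(3,8)$ is a non-abelian entanglement. By Lemma \ref{L:goursat}, every quadratic twist has one too.
\end{example}

\begin{example}\label{Ex:2}
The curve $y^2=x(x^2+37x+592)$ has $j=(11/3)^3$. In the nonsplit row of the table in \S\ref{S:irr}, this gives $z=25/9$ and $M\approx37$. So $3$ is dihedral and $B_3=\Q(\sqrt{-3},\sqrt{37})$. The splitting field of $X^4+37X^2+592$ is dihedral of degree $8$ and contains $B_3$. It lies in $\Q(E[4])$, being generated by square roots of differences of $x$-coordinates of $2$-torsion points. Hence $\omega(B_3)\in\Omega$, and $E$ has a non-abelian entanglement although $\rho_{E,2}$ is not surjective. So the hypothesis at $3$ in Theorem \ref{T:all} cannot be omitted.
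\end{example}

\begin{thebibliography}{99}
\bibitem{An} G. W. Anderson, \emph{Kronecker--Weber plus epsilon}, Duke Math. J. 114 (2002).
\bibitem{BDMTV} J. S. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. 159 (2023).
\bibitem{BPR} Yu. Bilu, P. Parent and M. Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier 63 (2013).
\bibitem{BJ} J. Brau and N. Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997, and the extended tables in the LMFDB.
\bibitem{DHNS} M. Derickx, S. Hashimoto, F. Najman and A. Shnidman, \emph{Rational points on modular curves: parameterization and geometric explanations}, arXiv:2602.20964.
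\bibitem{FGMR} K. Finnerty, T. Genao, J. Mayle and Rakvi, \emph{The possible adelic indices for elliptic curves admitting a rational cyclic isogeny}, arXiv:2512.00652.
\bibitem{He} R. Hernandez, \emph{Models of elliptic curves with maximal $2$-adic image subject to a rational $2$-isogeny}, arXiv:2609.09509.
\bibitem{J1} N. Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{J2} N. Jones, \emph{$\GL_2$-representations with maximal image}, Math. Res. Lett. 22 (2015).
\bibitem{JM} N. Jones and K. McMurdy, \emph{Elliptic curves with non-abelian entanglements}, New York J. Math. 28 (2022), 182--229.
\bibitem{MR} J. Mayle and Rakvi, \emph{Serre curves relative to obstructions modulo $2$}, arXiv:2210.06645.
\bibitem{Ma} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem{Sel} E. S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math. 85 (1951).
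\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem{Z1} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.
\bibitem{Z2} D. Zywina, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959.
\end{thebibliography}
\end{document}
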